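\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}

\begin{document}
\title{On the stability of R\'edei's direction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\delta>0$, and let $U$ be a set of $p$ points in $\F^2$, with $p$ a large prime. Suppose that the projections of $U$ in $\delta p$ directions each omit at most $k$ values, where $k/p$ is small in terms of $\delta$. We prove that all of these projections can be made bijective by moving at most $2k$ points. Earlier methods require $\delta>1/2$. We deduce a stable form of the Carlitz--McConnel theorem over prime fields, with an error term of optimal order. In particular, approximate automorphisms of the Paley graph of order $p$ are close to automorphisms.

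We also treat integer weights, with polynomial dependence on all parameters. This shows that a set of $p-k$ points leaving $N$ slopes undetermined can be completed to a set of $p$ points leaving them undetermined, whenever $k\le 10^{-7}N^4/p^3$.
\end{abstract}
\maketitle

\section{Introduction and main results}
In what follows $p$ is an odd prime. For $t\in\F$ we write
$$
\pi_t(a,b):=at-b,\qquad (a,b)\in\F^2,
$$
so that the fibres of $\pi_t$ are the lines of slope $t$. A set $U\subseteq\F^2$ \emph{determines} a direction if some line in that direction contains two of its points. When $|U|=p$, the slope $t$ is undetermined precisely when
\begin{equation}\label{eq:exact}
\pi_t(U)=\F .
\end{equation}
For the graph of a function $f$, this says that $f(x)-tx$ permutes $\F$.

R\'edei and Megyesi \cite{Red} showed that $p$ non-collinear points determine at least $(p+3)/2$ directions. Lov\'asz and Schrijver \cite{LS} found the case of equality, and G\'acs \cite{Gac} proved that every other non-collinear set of $p$ points determines at least $2(p-1)/3$ directions (see \cite{Csa,Szi26} for recent work on equality cases). Many further examples then appear. For instance, if $H\le\F^\times$ has index $d\ge2$, Megyesi's set
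$$
\{(0,0)\}\cup(H\times\{0\})\cup(\{0\}\times(\F^\times\setminus H))
$$
satisfies \eqref{eq:exact} for $(p-1)/d$ slopes.

The \emph{stability problem} asks whether a set that nearly satisfies \eqref{eq:exact} for many slopes must be near a set that satisfies it exactly. We consider the condition
\begin{equation}\label{eq:approx}
|\pi_t(U)|\ge p-k\quad\text{for all } t\in\Lambda,
\end{equation}
where $\Lambda\subseteq\F$ and $|\Lambda|\ge\delta p$. For $\delta>1/2$ the only exact examples are lines. In this range one may adjoin to $U$ the points at infinity outside $\Lambda$ and appeal to the stability theorem for lines of Sz\H{o}nyi and Weiner \cite{SW}, which concerns sets of fewer than $3(p+1)/2$ points. To our knowledge the problem has remained open for every $\delta\le1/2$. We solve it for all $\delta>0$, with $k$ as large as a constant multiple of $p$.

\begin{thm}\label{thm:main}
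For each $\delta\in(0,1]$ there is an $\e>0$ such that the following holds for all primes $p$ that are large in terms of $\delta$. Let $U\subseteq\F^2$ and $\Lambda\subseteq\F$ have $|U|=p$ and $|\Lambda|\ge\delta p$, and assume \eqref{eq:approx} for an integer $0\le k\le\e p$. Then there is a set $U'$ of $p$ points with
$$
|U\setminus U'|\le 2k\qquad\text{and}\qquad \pi_t(U')=\F\ \text{ for all } t\in\Lambda .
$$
Moreover, $U'$ is contained in a union of at most $1/\delta$ lines.
\end{thm}

Carlitz \cite{Car} and McConnel \cite{McC} proved that if all difference quotients of $f:\F\to\F$ lie in a proper subgroup $H$ of $\F^\times$, then $f$ is affine. The principal case, in which $H$ is the group of squares, corresponds to $\delta=1/2$. Theorem \ref{thm:main} gives the following stable version.

\begin{cor}\label{cor:Carlitz}
There are absolute constants $C,c>0$ with the following properties.

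(a) Let $H$ be a proper subgroup of $\F^\times$ and let $f:\F\to\F$. Let $E$ be the number of pairs $\{x,y\}$ of distinct elements with $(f(x)-f(y))/(x-y)\notin H$. Then there are $a\in H$ and $b\in\F$ such that
$$
|\{x\in\F: f(x)\ne ax+b\}|\le CE/p .
$$

(b) Let $p\equiv1\pmod 4$. A permutation of the vertices of the Paley graph of order $p$ that changes the adjacency of $E$ pairs agrees with an automorphism at all but $CE/p$ vertices. Every isomorphism between induced subgraphs on at least $(1-c)p$ vertices extends to an automorphism.
\end{cor}

Altering $j$ values of such an affine map gives $E\le jp$, so the order $E/p$ is optimal. Kiem and Wei \cite{KW} recently proved the extension property in (b) with at most $\sqrt p/3$ vertices deleted. They point out that they do not reach the scale $p^{4/5}(\log p)^{1/5}$ that arises in their inducibility problem.

\subsection{A weighted extension}
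If integer weights are allowed, the bounds become explicit and the set of slopes may be much sparser. Given $w:\F^2\to\Z$, put
$$
w_t(c):=\sum_{\pi_t(u)=c}w(u),\qquad c\in\F .
$$
We write $\|\cdot\|_1$ for the sum of the absolute values of a function.

\begin{thm}\label{thm:weights}
Let $\Lambda\subseteq\F$ have $N\ge1$ elements, and let $w:\F^2\to\Z$ be supported on at most $n$ points, where $n\ge N$. Suppose that $\|w_t\|_1\le r$ for all $t\in\Lambda$, for an integer
$$
0\le r\le 10^{-6}N^4/n^3 .
$$
Then there is a $v:\F^2\to\Z$ such that
$$
v_t=w_t\ \text{ for all } t\in\Lambda,\qquad \|v\|_1\le\frac{rN}{N-6r}.
$$
Each non-zero value of $v$ is a value of $w_t$ for some $t\in\Lambda$.
\end{thm}

\begin{cor}\label{cor:complete}
Suppose that a set of $p-k$ points in $\F^2$ determines none of $N\ge1$ given slopes, where $0\le k\le10^{-7}N^4/p^3$. Then it is contained in a set of $p$ points that determines none of them.
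\end{cor}

This should be compared with Sz\H{o}nyi's completion theorem \cite{Szo} (see also \cite{Szi99,DST}). That result holds over every field $\mathbb F_q$, for $k<\sqrt q/2$, provided fewer than $(q+1)/2$ directions are determined. It is proved by counting rational points on an auxiliary curve. Sharper point counts can enlarge the range of $k$, but they cannot exclude a conic once $N$ is appreciably less than $q/2$. Corollary \ref{cor:complete} has content as soon as $N$ exceeds a constant multiple of $p^{3/4}$.

\subsection{Remarks on the main results}
\begin{rem}
The proof of Theorem \ref{thm:main} gives $|U\setminus U'|\le(1+O(k/|\Lambda|))k$. This is asymptotically sharp, since at least $k$ points must be moved if equality holds in \eqref{eq:approx} for some $t$. We give no explicit value of $\e$, as the passage from weights to sets uses compactness and the triangle removal lemma. The last assertion of the theorem is a by-product of that passage. For $k=0$ it is related to a conjecture of Ball and G\'acs \cite{BG} on curves containing the graph of a function.
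\end{rem}

\begin{rem}
Theorem \ref{thm:main} is false over $\mathbb F_q$ when $q$ is a square, even for $\delta=1$. Take a Baer subplane whose only point at infinity is the vertical direction. Its $q+\sqrt q$ affine points meet every non-vertical line. Deleting $\sqrt q$ of them gives a set $U$ of $q$ points satisfying \eqref{eq:approx} with $\Lambda=\mathbb F_q$ and $k=\sqrt q$. The set $U'$ would have to be a vertical line, but no line contains more than $\sqrt q+1$ points of $U$. We do not know whether Corollary \ref{cor:Carlitz} extends to all finite fields once field automorphisms are allowed.
\end{rem}

\begin{rem}
The main new ingredient is Proposition \ref{prop:straight}, which replaces point counting on the auxiliary curve. It shows that this curve is a union of lines because $w$ has small support. Its proof is a zero estimate modelled on Shidlovskii's lemma \cite{Shi}, in which a Wronskian is shown to be non-zero by means of the $p$-th power of a derivation (the $p$-curvature).
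\end{rem}

\section{From many slopes to the generic slope}
This section is devoted to Theorem \ref{thm:weights}, and we adopt its notation. If $r=0$ we may take $v=0$, so assume that $1\le r\le10^{-6}N$. Put $M:=N-3r$. Let $T$ be an indeterminate and let $\LL$ be a separable closure of $\F(T)$. For $u=(a,b)$ write $\xi_u:=aT-b$. We use the convention $0^0=1$.

\subsection{A short representation of the power sums}
We first combine the information from the slopes in $\Lambda$ into one identity over $\LL$.

\begin{prop}\label{prop:nodes}
There are $J\le6r+1$ distinct elements $\alpha_j\in\LL$ and non-zero integers $m_j$, with $\sum_j|m_j|\le13r$, such that
\begin{equation}\label{eq:nodes}
\sum_u w(u)\xi_u^e=\sum_{j}m_j\alpha_j^e\qquad(0\le e<M).
\end{equation}
Each $\alpha_j$ is a root of a non-zero polynomial in $\F[T][X]$ of total degree at most $3r$.
\end{prop}

The proof is an interpolation argument of Berlekamp--Welch type, as in \cite{PS}. It plays the role of the resultant method of Sz\H{o}nyi and Weiner.

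\begin{proof}
Consider the power series
$$
G(Z,T):=\prod_u(1-\xi_uZ)^{w(u)}\in\F[T][[Z]].
$$
Its coefficient of $Z^e$ has degree at most $e$ in $T$. We seek a non-zero $B=\sum_{i\le3r}b_i(T)Z^i$, with $\deg b_i\le i$, such that the coefficient of $Z^e$ in $BG$ vanishes for $3r<e\le4r$. This is a homogeneous linear system with $(9r^2+9r+2)/2$ unknowns and $(7r^2+3r)/2$ equations, so $B$ exists. Let $A$ be the truncation of $BG$ to degree $3r$ in $Z$.

For $t\in\Lambda$ we have $G(Z,t)=\prod_c(1-cZ)^{w_t(c)}=A_t/B_t$, where $A_t,B_t\in\F[Z]$ have degree at most $r$ and constant term $1$. The polynomials $B(Z,t)A_t$ and $A(Z,t)B_t$ have degree at most $4r$ and agree modulo $Z^{4r+1}$, so they are equal. Thus the coefficient of $Z^e$ in $BG-A$ vanishes on $\Lambda$. As it has degree at most $e$, we obtain $BG\equiv A\pmod{Z^N}$.

It follows that $A$ and $B$ have the same order, at most $3r$, at $Z=0$, and that $A/B\equiv G\pmod{Z^M}$. We may therefore factor
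$$
A/B=\prod_j(1-\alpha_jZ)^{m_j},\qquad \sum_j|m_j|\le6r,
$$
with distinct $\alpha_j\ne0$ and non-zero integers $m_j$. Each $\alpha_j$ is a root of $X^{3r}A(1/X,T)$ or of $X^{3r}B(1/X,T)$. These polynomials have total degree at most $3r<p$, so $\alpha_j\in\LL$. Taking logarithmic derivatives in $Z$ gives \eqref{eq:nodes} for $1\le e<M$. To obtain it for $e=0$, we adjoin the element $0$ with weight $\sum_uw(u)-\sum_jm_j$, unless this weight is zero. Its absolute value is at most $7r$.
\end{proof}

\subsection{Linearity of the $\alpha_j$}
The following result, proved in the appendix, shows that the $\alpha_j$ have vanishing second derivative.

\begin{prop}\label{prop:straight}
Let $\LL$ be a field of characteristic $p$ with a derivation $D$. Let $\xi_1,\dots,\xi_n\in\LL$ satisfy $D^2\xi_i=0$, and let $\alpha_1,\dots,\alpha_J\in\LL$ be distinct. Let $w_i\in\F$ and $m_j\in\F^\times$. Suppose that
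$$
\sum_{i\le n}w_i\xi_i^e=\sum_{j\le J}m_j\alpha_j^e\qquad(0\le e<M),
$$
where $1\le M\le\min\{n,p\}$ and $J\le M^4/(20000\,n^3)$. Then $D^2\alpha_j=0$ for every $j$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:weights} assuming Proposition \ref{prop:straight}]
Let $D$ be the extension of $d/dT$ to $\LL$. In Proposition \ref{prop:nodes} we have $0<|m_j|<p$, $J\le7r$ and $M\ge0.99N$. Hence Proposition \ref{prop:straight} applies, after padding with zero weights if necessary. We get $\alpha_j=a_jT-b_j$, where $a_j:=D\alpha_j$ and $b_j:=a_jT-\alpha_j$ lie in $\ker D$.

We claim that $a_j,b_j\in\Fb$. Let $\Phi\in\F[T,X]$ be non-zero, of total degree at most $3r$, with $\Phi(T,\alpha_j)=0$. The polynomial $\phi(Y):=\Phi(Y,a_jY-b_j)$ has coefficients in $\ker D$ and vanishes at $Y=T$. Applying $D$ repeatedly, we see that all of its derivatives vanish there as well. Since $\deg\phi<p$, this forces $\phi=0$. So $X-a_jY+b_j$ divides $\Phi(Y,X)$. The absolutely irreducible factors of $\Phi$ are defined over $\Fb$, and the claim follows.

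We may now put $T=t\in\Lambda$ in \eqref{eq:nodes}. Extend $w_t$ by zero to $\Fb$. Since $J+r\le M$, the non-vanishing of Vandermonde determinants gives
\begin{equation}\label{eq:match}
w_t(c)=\sum_{j:\ a_jt-b_j=c}m_j\qquad(c\in\Fb)
\end{equation}
modulo $p$. The two sides differ by at most $14r<p$, so \eqref{eq:match} holds in $\Z$.

Fix $j$. For at least $N-6r$ slopes $t\in\Lambda$, the number $a_jt-b_j$ differs from $a_it-b_i$ for all $i\ne j$. For these slopes $w_t(a_jt-b_j)=m_j\ne0$, and in particular $a_jt-b_j\in\F$. Two such slopes show that $(a_j,b_j)\in\F^2$. Let $v$ take the value $m_j$ at $(a_j,b_j)$ and vanish elsewhere. Then $v_t=w_t$ on $\Lambda$ by \eqref{eq:match}, and
$$
(N-6r)\|v\|_1\le\sum_{t\in\Lambda}\|w_t\|_1\le rN. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:weights} will provide an integer-valued function, close to $1_U$, whose sum on each line with slope in $\Lambda$ is $1$. We must show that it has no negative values. To do so we prove that it is supported on boundedly many lines.

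\subsection{From vanishing moments to curves}
The first step is a Cayley--Bacharach statement of a known kind (compare Ellia and Peskine \cite{EP}). We include a proof that is valid in characteristic $p$.

\begin{lem}\label{lem:CB}
Let $g:\F^2\to\F$ have a support $S$ of size $n\ge1$. Let $m\ge\sqrt{2n}$ be an integer, and suppose that $\sum_ug(u)P(u)=0$ for all polynomials $P$ of degree at most $m$. Then $S$ lies on a reduced curve over $\Fb$ of degree $d\le\sqrt{2n}$ with the following property: an irreducible component of degree $d_i$ contains at least $d_i(m-d+3)$ points of $S$ that lie on no other component. In particular, $d(m-d+3)\le n$.
\end{lem}

\begin{proof}
Let $\Phi$ be a non-zero polynomial over $\Fb$ of least degree $d$ vanishing on $S$. Then $\binom{d+1}{2}\le n$, and $\Phi=\prod_i\Phi_i$ is a product of distinct irreducible factors. By minimality, the set $S_i$ of points of $S$ at which only $\Phi_i$ vanishes is non-empty. The function $g\Phi/\Phi_i$ has support $S_i$, and it annihilates all polynomials of degree at most $m':=m-d+d_i$.

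Let $C$ be the projective curve defined by $\Phi_i$, and let $\mathcal I$ be the ideal sheaf of $S_i$ on $C$. All sections of $\mathcal O_C(m')$ come from forms on $\PP^2$. They therefore fail to interpolate arbitrary values on $S_i$, and so $H^1(C,\mathcal I(m'))\ne0$. Serre duality gives a non-zero map $\mathcal I(m')\to\omega_C=\mathcal O_C(d_i-3)$. It is injective, because both sheaves are torsion-free of rank one on an integral curve. Comparing Euler characteristics yields $d_im'-|S_i|\le d_i(d_i-3)$, as required.
\end{proof}

\subsection{Curves that are not lines}
Next we show that non-linear curves contain few points of $U$.

\begin{prop}\label{prop:curved}
Let $|U|=p$ and $|\Lambda|\ge\delta p$, and assume \eqref{eq:approx}. Let $\Gamma$ be an absolutely irreducible affine plane curve over $\F$ of degree $d\ge2$. Then
$$
|U\cap\Gamma|\ll_{d,\delta}p^{3/4}+k .
$$
\end{prop}

For points $u,u'$ of the plane, let $\Gamma_{u,u'}$ be the set of $(x,y)\in(\Gamma\setminus\{u\})\times(\Gamma\setminus\{u'\})$ such that $x-u$ is parallel to $y-u'$. This is a constructible set of dimension one.

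\begin{lem}\label{lem:fibre}
Let $\Gamma$ be as above, with $p$ large in terms of $d$. For each $u$, and for all but $O_d(1)$ points $u'$, the set $\Gamma_{u,u'}$ has exactly one irreducible component of dimension one over $\Fb$.
\end{lem}

\begin{proof}
For fixed $d$, having exactly one such component is a first-order property of algebraically closed fields. By taking an ultraproduct, it suffices to show that over an algebraically closed field $\Omega$ of characteristic zero there are only finitely many exceptional $u'$.

Let $C$ be the smooth projective model of $\Gamma$. Let $\sigma_u:C\to\PP^1$ send $x$ to the slope of the line joining $u$ to $x$. This map is non-constant, of degree at most $d$. If $u'\ne u''$ then $\sigma_{u'}\neq\sigma_{u''}$, and the generic point of $\Gamma$ is the intersection of the lines joining it to $u'$ and $u''$. Hence
\begin{equation}\label{eq:generate}
\Omega(\sigma_{u'},\sigma_{u''})=\Omega(C).
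\end{equation}

The one-dimensional components of $\Gamma_{u,u'}$ correspond to the components of the fibre product of $\sigma_u$ and $\sigma_{u'}$. If there are several, then $\sigma_{u'}$ is not linearly disjoint from the Galois closure of $\sigma_u$. As in Fried \cite{Fri}, it follows that $\sigma_{u'}=R\circ z_{u'}$, where $R:C'\to\PP^1$ is one of the finitely many subcovers of that closure with $\deg R\ge2$. Suppose that this happens for infinitely many $u'$. We may assume that $R$ is the same for all of them, and we will freely pass to infinite subsets.

Let $t$ be a branch value of $R$. A point of $C$ with $\sigma_{u'}=t$ lies at infinity or above the line through $u'$ of slope $t$. We may assume that these lines all coincide, or that they are all distinct. In the second case we may assume that they meet the affine curve $\Gamma$ transversally at smooth points, and then $\sigma_{u'}$ can ramify above $t$ only at infinity. In both cases the ramification points of $\sigma_{u'}$ above $t$ lie in a fixed finite set. We may thus assume that, for each ramification point $P$ of $R$, the divisor $z_{u'}^*P$ is independent of $u'$.

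By the Riemann--Hurwitz formula, $R$ has at least two ramification points. If $C'$ has positive genus, only finitely many non-constant maps $C\to C'$ of bounded degree send a given point to a given point. Since the $z_{u'}$ are distinct, we must have $C'=\PP^1$. Placing two ramification points of $R$ at $0$ and $\infty$, we find that the $z_{u'}$ are constant multiples of a single function $z$. A third ramification point would determine the constant. So there are just two, and $R$ is a M\"obius transform of the power map of degree $\deg R$. But then every $\sigma_{u'}$ lies in the proper subfield $\Omega(z^{\deg R})$, contrary to \eqref{eq:generate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curved}]
We may assume that $p$ is large. For $t\in\F\cup\{\infty\}$, let $n_u(t)$ count the points of $\Gamma(\F)\setminus\{u\}$ on the line through $u$ of slope $t$. By the Lang--Weil estimate \cite{LW}, a one-dimensional constructible set over $\F$ of bounded complexity, with exactly one geometric component of dimension one, has $p+O(\sqrt p)$ rational points. So for non-exceptional $u'$,
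$$
\sum_t(n_u(t)-1)(n_{u'}(t)-1)=|\Gamma_{u,u'}(\F)|-2|\Gamma(\F)|+p+O(1)\ll_d\sqrt p .
$$
The sum is $O_d(p)$ in all cases. By Lemma \ref{lem:fibre},
$$
\sum_t\Big(\sum_{u\in U}(n_u(t)-1)\Big)^2\ll_dp^{5/2},
$$
and so the inner sum is $O_{d,\delta}(p^{3/4})$ for some $t\in\Lambda$.

On the other hand, \eqref{eq:approx} and $|U|=p$ give $\|(1_U)_t-1\|_1\le2k$. Every line meets $\Gamma$ in at most $d$ points, so
$$
\sum_{u\in U}(n_u(t)-1)=\sum_{x\in\Gamma(\F)}\big((1_U)_t(\pi_t(x))-1_U(x)\big)-p=-|U\cap\Gamma|+O_d(\sqrt p+k).
$$
Comparing the two estimates completes the proof.
\end{proof}

\subsection{From weights to sets}
We need one more tool. It is a form of Green's arithmetic removal lemma, and the deduction below is that of Kr\'al', Serra and Vena \cite{KSV}.

\begin{lem}\label{lem:removal}
For each $\eta>0$ there is a $\gamma>0$ such that the following holds. Let $A_1,A_2,A_3$ be subsets of a finite abelian group $G$. Suppose that $x_1+x_2=x_3$ has at least $\eta|G|$ solutions with $x_i\in A_i$, no two of which agree in any coordinate. Then it has at least $\gamma|G|^2$ solutions with $x_i\in A_i$.
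\end{lem}

\begin{proof}
Form a graph on three copies of $G$, joining $y_1$ to $y_2$ if $y_2-y_1\in A_1$, $y_2$ to $y_3$ if $y_3-y_2\in A_2$, and $y_1$ to $y_3$ if $y_3-y_1\in A_3$. Each solution corresponds to $|G|$ triangles, and the given solutions provide $\eta|G|^2$ edge-disjoint triangles. By the triangle removal lemma \cite{RS}, a graph on $3|G|$ vertices with this many edge-disjoint triangles has $\gg_\eta|G|^3$ triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N:=|\Lambda|$, and take $\e$ small and $p$ large in terms of $\delta$. Let $\ell_0$ be a vertical line and let $w:=1_U-1_{\ell_0}$. Then $\|w_t\|_1\le2k$ for $t\in\Lambda$. We apply Theorem \ref{thm:weights} with $n=2p$ and $r=2k$. The resulting function $v$ has $\|v\|_1\le4k$ and $\sum_uv(u)=0$, and $g:=1_U-v$ satisfies
\begin{equation}\label{eq:g}
g_t(c)=1\qquad(t\in\Lambda,\ c\in\F).
\end{equation}

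For $0\le e\le N-2$ we have $\sum_{c\in\F}c^e=0$. So the polynomial $\sum_ug(u)\xi_u^e\in\F[T]$ vanishes on $\Lambda$, and is therefore zero. The binomial coefficients $\binom ei$ are non-zero modulo $p$, so $g$ annihilates all polynomials of degree at most $N-2$ modulo $p$. (This observation goes back to \cite{LS}.) Since $|g|<p$, reduction modulo $p$ does not change the support of $g$. By Lemma \ref{lem:CB}, this support lies on a curve of degree
$$
d\le\frac{p+4k}{\delta p-2\sqrt p}<\lfloor1/\delta\rfloor+1,
$$
each of whose components contains at least $\delta p/2$ points of $U$. A component not defined over $\F$ would have at most $d^2$ rational points, by B\'ezout's theorem. Proposition \ref{prop:curved} now shows that the curve is a union of $d\le1/\delta$ lines over $\F$.

Suppose that $g(u)<0$ for some $u$. At least $N-4k-d\ge\delta p/2$ lines through $u$ have slope in $\Lambda$, are not components, and avoid the support of $v$ away from $u$. By \eqref{eq:g}, each of them contains two points of $U\setminus\{u\}$ at which $g=1$. These two points do not lie on a common component. Hence there are components $\ell_1\ne\ell_2$, and at least $\delta p/(2d^2)$ triples
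$$
(x,y,t)\in(U\cap\ell_1\setminus\ell_2)\times(U\cap\ell_2\setminus\ell_1)\times\Lambda,
$$
such that the line $xy$ has slope $t$ and no two triples agree in any coordinate.

After an affine change of coordinates we have either $x=(a,0)$ and $y=(0,b)$, with slope $-b/a$, or $x=(0,a)$ and $y=(1,b)$, with slope $b-a$. So the condition that $xy$ has slope $t$ is a group equation in $\F^\times$ or in $\F$. By Lemma \ref{lem:removal}, there are $\gg_\delta p^2$ lines with slope in $\Lambda$ that contain two points of $U$. However, \eqref{eq:approx} allows at most $k$ such lines of each slope, and so at most $\e p^2$ in all. This is a contradiction when $\e$ is small.

Thus $g\ge0$. By \eqref{eq:g}, $g$ is the indicator function of a set $U'$ of $p$ points with $\pi_t(U')=\F$ for $t\in\Lambda$. Finally, $|U\setminus U'|=\|v\|_1/2\le2k$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:Carlitz} and \ref{cor:complete}}
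Let $\chi$ be the Legendre symbol. We use the following combination of the theorems in \cite{Red,LS,Gac}. For large $p$, a set of $p$ points determining fewer than $2(p-1)/3$ directions is a line or an affine image of the graph of $x^{(p+1)/2}$. In the second case it is a translate of
\begin{equation}\label{eq:LS}
\{0\}\cup\{se_1:\chi(s)=1\}\cup\{se_2:\chi(s)=1\}
\end{equation}
for some basis $e_1,e_2$ of $\F^2$.

\begin{proof}[Proof of Corollary \ref{cor:Carlitz}]
(a) The case $E=0$ is the Carlitz--McConnel theorem. By enlarging $C$ we may therefore assume that $p$ is large and that $E/p^2$ is smaller than a suitable absolute constant.

Let $U$ be the graph of $f$. The number $p-|\pi_t(U)|$ is at most the number of pairs of points of $U$ with slope $t$, so its sum over $t\notin H$ is at most $E$. Put $k:=\lfloor10E/p\rfloor$, and let $\Lambda$ be the set of $t\in\F\setminus H$ with $|\pi_t(U)|\ge p-k$. Then
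\begin{equation}\label{eq:few}
|\F\setminus(H\cup\Lambda)|\le p/10,
\end{equation}
and so $|\Lambda|\ge2p/5$. Let $U'$ be given by Theorem \ref{thm:main} with $\delta=2/5$. It determines at most $3p/5+1$ directions, so it is a line or a translate of \eqref{eq:LS}.

A line containing at least $p/2$ points of $U'$ contains at least $p/2-2k$ points of $U$, and hence more than $E$ pairs of them. It is therefore non-vertical, with slope in $H$. If $U'$ is a line we are done, because $|U\setminus U'|\le20E/p$.

Otherwise $e_i=(x_i,t_ix_i)$, with $x_i\ne0$ and distinct $t_1,t_2\in H$. A number $t\ne t_1,t_2$ is the slope of the line joining $se_1$ to $s'e_2$ exactly when $(t-t_2)/(t-t_1)=sx_1/(s'x_2)$. So $U'$ determines all $p/2+O(1)$ slopes $t$ with
$$
\chi((t-t_1)(t-t_2))=\chi(x_1x_2).
$$
Weil's bound gives $\sum_{t\ne0}\psi(t)\chi((t-t_1)(t-t_2))\ll\sqrt p$ for every multiplicative character $\psi$. Hence only $|H|/2+O(\sqrt p)$ of these slopes lie in $H$. None of them lies in $\Lambda$. This leaves at least $p/4-O(\sqrt p)$ slopes outside $H\cup\Lambda$, contradicting \eqref{eq:few}.

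(b) The first assertion is (a) for the group of squares. For the second, let $f$ be such an isomorphism, with domain $S$, and extend it arbitrarily to $\F$. Then $E\le cp^2$. By (a), $f$ agrees with an automorphism $\phi$ on a set $S'\subseteq S$ of at least $(1-(C+1)c)p$ vertices. For $x\in S$ and $y\in S'$ we have
$$
\chi(f(x)-\phi(y))=\chi(x-y)=\chi(\phi(x)-\phi(y)).
$$
If $a\ne a'$, then $\chi(a-z)=\chi(a'-z)$ for fewer than $p/2$ values of $z$. So $f(x)=\phi(x)$, provided $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Let $U$ be the given set, let $\ell_0$ be a vertical line, and put $w:=1_{\ell_0}-1_U$. For each given slope $t$, the function $w_t$ takes values in $\{0,1\}$ and $\|w_t\|_1=k$. Theorem \ref{thm:weights}, with $n=2p$, provides a $\{0,1\}$-valued $v$ with the same projections in these directions. The function $1_U+v$ is non-negative and has sum $1$ on every line with one of the given slopes. It is the indicator function of the required set.
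\end{proof}

\section*{Appendix: A zero estimate for power sums}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}
Here we prove Proposition \ref{prop:straight}. Suppose for a contradiction that $D^2\alpha_1\ne0$. Set
$$
K:=\lceil6n/M\rceil,\qquad\kappa:=3K+2,\qquad h:=(K+1)\kappa,\qquad\Delta:=n/K+2h .
$$
Then $6\le K\le7n/M$ and $h+1\le4K^2$. The bound on $J$ gives
\begin{equation}\label{eq:param}
JK^3<M/58,\qquad\Delta\le M/6+8K^2<p,\qquad\kappa<p .
\end{equation}
Extend $D$ to $\LL(X)$ by $DX=0$, and write $\pd:=d/dX$. These two derivations commute. For $\alpha\in\LL$ and $0\le s\le\kappa$, define
$$
E_{s,\alpha}:=-(X-\alpha)^p\,\pd^{p-s}(-D)^s\frac1{X-\alpha}.
$$
For $H=\sum_{s\le\kappa}H_s(X)Y^s\in\LL[X,Y]$, put $L_\alpha(H):=\sum_sH_sE_{s,\alpha}$. Our first lemma is the only place where the assumption $D^2\alpha_1\ne0$ enters.

\begin{lem}\label{lem:Hankel}
Each $E_{s,\alpha}$ is a polynomial in $X$ of degree less than $\kappa$. If $D^2\alpha\ne0$, then the matrix
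$$
(E_{s'+s,\alpha})_{0\le s'\le2K+2,\ 0\le s\le K}
$$
has rank $K+1$ over $\LL(X)$.
\end{lem}

\begin{proof}
Write $x:=X-\alpha$, $\alpha':=D\alpha$ and $\alpha'':=D^2\alpha$. By Leibniz's rule, $y\mapsto\sum_{s<p}(-D)^sy\,\tau^s/s!$ is a ring homomorphism from $\LL(X)$ to $\LL(X)[\tau]/(\tau^p)$. It sends $x$ to $x+\tau(\alpha'+\theta)$, where $\theta=-\alpha''\tau/2+O(\tau^2)\in\LL[\tau]$. Expanding the image of $1/x$ gives
$$
(-D)^s\frac1x=\sum_{i=0}^s\frac{s!}{(s-i)!}\,[\tau^i](\alpha'+\theta)^{s-i}\cdot\pd^{s-i}\frac1x,
$$
where $[\tau^i]$ extracts a coefficient. Now $\pd^p(1/x)=0$, and Wilson's theorem gives $\pd^{p-i}(1/x)=-x^{i-1-p}/(i-1)!$ for $1\le i\le\kappa$. It follows that for $P\in\LL[Y]$ of degree at most $\kappa$,
$$
L_\alpha(P)=\sum_{1\le i\le\deg P}\frac{x^{i-1}}{(i-1)!}\,[\tau^i]P^{(i)}(\alpha'+\theta).
$$
This proves the first claim.

For the second, a change of basis allows us to replace $E_{s,\alpha}=L_\alpha(Y^s)$ by
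$$
\tilde E_s:=L_\alpha((Y-\alpha')^s)=\sum_{1\le i\le s}\frac{s!\,x^{i-1}}{(s-i)!\,(i-1)!}\,[\tau^i]\theta^{s-i}.
$$
The terms with $i<s/2$ vanish. Thus, with $x=z^2$, the expression $z^{2-s}\tilde E_s$ is a polynomial in $z$. Its constant term is $0$ for odd $s$, and for $s=2i$ it is
$$
\lambda_i:=i\binom{2i}{i}\Big(-\frac{\alpha''}2\Big)^i .
$$
We rescale the rows and columns of $(\tilde E_{s'+s})$ by powers of $z$ accordingly, set $z=0$, and separate even and odd indices. It then suffices to show that the system
$$
\sum_{0\le m\le K/2}y_m\lambda_{i+m}=0\qquad(1\le i\le K+1)
$$
has no non-zero solution.

Suppose it has one, and let $m_0$ be maximal with $y_{m_0}\ne0$. In the relevant range $\lambda_i\ne0$ and $\lambda_{i+1}/\lambda_i=-\alpha''(2i+1)/i$. Hence the polynomial
$$
\sum_{m\le m_0}y_m(-\alpha'')^m\prod_{0\le l<m}(2I+2l+1)\prod_{m\le l<m_0}(I+l)
$$
vanishes at $I=1,\dots,K+1$. It has degree at most $m_0$, so it is zero. But at $I=1-m_0$ only the term $m=m_0$ survives. That term is $y_{m_0}(-\alpha'')^{m_0}$ times a product of odd integers of absolute value less than $p$, which is non-zero.
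\end{proof}

We now use the bound on $n$ to construct auxiliary polynomials. Write $a_i:=D\xi_i$, so that $Da_i=0$.

\begin{lem}\label{lem:aux}
There are an $\LL$-space $V\subseteq\LL[X]$ of polynomials of degree at most $\Delta$, of dimension $\mu$, and a set $\mathcal H\subseteq\LL[X,Y]$ of $\nu$ polynomials of degree at most $\kappa$ in $Y$, such that:
\begin{enumerate}[(i)]
\item $1\le\nu\le5K^3$ and $\mu\le2\nu$;
\item $H(\xi_i,a_i)=0$ for all $H\in\mathcal H$ and $i\le n$;
\item $X^lH_s\in V$ for all $H\in\mathcal H$ and $0\le l,s\le\kappa$;
\item the polynomials $L_{\alpha_1}(H)$, $H\in\mathcal H$, have degree less than $p$ and are linearly independent over $\LL$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $(K+1)(\lfloor n/K\rfloor+1)>n$, there is a non-zero $Q=\sum_{s\le K}Q_s(X)Y^s$, with $\deg Q_s\le n/K$, that vanishes at every $(\xi_i,a_i)$. Let $V_m$ be the span of the $X^lQ_s$ with $l\le m$ and $s\le K$. Put $V:=V_{2h}$ and $\nu:=\dim V_h$. We have $V=V_h+X^hV_h$ and $\nu\le(K+1)(h+1)$, which gives (i).

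The matrix in Lemma \ref{lem:Hankel}, for $\alpha=\alpha_1$, has a non-zero maximal minor $\Theta\in\LL[X]$, of degree at most $h$. The adjugate of the corresponding submatrix provides polynomials $R_0,\dots,R_K\in\LL[X,Y]$, of degree at most $K\kappa$ in $X$ and at most $2K+2$ in $Y$, such that
$$
L_{\alpha_1}(R_\sigma Y^s)=\Theta\cdot1_{s=\sigma}\qquad(0\le s,\sigma\le K).
$$
Hence $L_{\alpha_1}(X^lR_\sigma Q)=\Theta X^lQ_\sigma$. Choose a basis of $V_h$ from among the $X^lQ_\sigma$ with $l\le h$, and let $\mathcal H$ consist of the corresponding $X^lR_\sigma Q$. Then (ii) is clear, and (iv) follows from \eqref{eq:param}. The coefficients $H_s$ lie in $V_{h+K\kappa}$, which gives (iii).
\end{proof}

Recall that elements of a differential field, of any characteristic, are linearly dependent over its constants if and only if their Wronskian vanishes \cite{Kap}. The constants of $\pd$ in $\LL(X)$ form the field $\LL(X^p)$. The degree of a rational function will mean the degree of its numerator minus that of its denominator. Neither $D$ nor $\pd$ increases it.

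\begin{proof}[Proof of Proposition \ref{prop:straight}]
For $0\le s\le\kappa$, put
$$
S_s:=\sum_{i\le n}\frac{w_ia_i^s}{X-\xi_i},\qquad\rho_s:=(-D)^s\sum_{j\le J}\frac{m_j}{X-\alpha_j}.
$$
On expanding in powers of $1/X$, the hypothesis says that $\deg(S_0-\rho_0)<-M$. Since $(-D)^sS_0=\pd^sS_s$, we obtain
\begin{equation}\label{eq:small}
\deg(\pd^sS_s-\rho_s)<-M .
\end{equation}
By Lemma \ref{lem:aux}(ii), for each $H\in\mathcal H$ the function
$$
P_H:=\sum_sH_sS_s=\sum_i\frac{w_iH(X,a_i)}{X-\xi_i}
$$
is a polynomial.

We next adjoin a formal $s$-fold integral of each $\rho_s$. Take indeterminates $Z_{s,i}$ for $0\le i<s\le\kappa$, and extend $\pd$ to the field they generate over $\LL(X)$ by
$$
\pd Z_{s,i}=Z_{s,i+1}\quad(i<s-1),\qquad\pd Z_{s,s-1}=\rho_s .
$$
Write $Z_s:=Z_{s,0}$ for $s\ge1$ and $Z_0:=\rho_0$, so that $\pd^sZ_s=\rho_s$. Set
$$
F_H:=\sum_sH_sZ_s-P_H=\sum_sH_s(Z_s-S_s).
$$
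Let $W$ be the Wronskian of a basis of $V$ together with the $F_H$, $H\in\mathcal H$. Its columns have the form $(\pd^ey)_{0\le e<\mu+\nu}$. We will show that $W$ is a non-zero element of $\LL(X)$, and then bound its degree in two incompatible ways.

\emph{Step 1: $W$ does not involve the $Z_{s,i}$.} The column of $F_H$ is affine-linear in the indeterminates. The coefficient of $Z_{s,i}$ in it is the vector $\mathbf c_{s,i}:=\big(\binom ei\pd^{e-i}H_s\big)_e$, whose entries with $e<i$ are zero. By Leibniz's rule,
$$
\big(\pd^e(X^lH_s)\big)_e=\sum_{i\le l}(\pd^iX^l)\,\mathbf c_{s,i}\qquad(0\le l\le\kappa).
$$
This system is triangular, with diagonal entries $l!\ne0$. By Lemma \ref{lem:aux}(iii), each $\mathbf c_{s,i}$ is therefore an $\LL(X)$-linear combination of the columns coming from $V$. Column operations remove all the indeterminates. So $W\in\LL(X)$, and we may compute $W$ by giving the $Z_{s,i}$ any values in the entries of the matrix.

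\emph{Step 2: $W\ne0$.} The operator $\pd^p$ is a derivation that vanishes on $\LL(X)$. Hence
$$
\Psi_H:=\pd^pF_H=\sum_sH_s\,\pd^{p-s}\rho_s=-\sum_{j\le J}\frac{m_jL_{\alpha_j}(H)}{(X-\alpha_j)^p}.
$$
We claim that the $\Psi_H$ are linearly independent over $\LL(X^p)$. If not, there is a relation $\sum_H\gamma_H\Psi_H=0$ with $\gamma_H\in\LL[X^p]$ not all vanishing at $\alpha_1$. Multiply it by $(X-\alpha_1)^p$, and reduce modulo $(X-\alpha_1)^p$ in the local ring at $\alpha_1$. This gives
$$
m_1\sum_H\gamma_H(\alpha_1)L_{\alpha_1}(H)\equiv0\pmod{(X-\alpha_1)^p},
$$
contrary to Lemma \ref{lem:aux}(iv).

Thus the $\Psi_H$ have non-zero Wronskian. So does our basis of $V$, whose elements have degree less than $p$. Each of these two families is therefore independent over the constants of the enlarged field. If $W=0$, there would be a non-trivial relation over these constants among the $F_H$ and the basis of $V$. Applying $\pd^p$ shows that the coefficients of the $F_H$ vanish, and then so do the others. Hence $W\ne0$.

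\emph{Step 3: a lower bound for $\deg W$.} Give every $Z_{s,i}$ the value $0$. For $i\ge s$, the function $\pd^iZ_s=\pd^{i-s}\rho_s$ has finite poles only at the $\alpha_j$, of order at most $i+1$. Since $P_H$ is a polynomial, the entries in the column of $F_H$ have finite poles only at the $\alpha_j$, of order at most $\mu+\nu$. The other columns consist of polynomials. So $W\prod_j(X-\alpha_j)^{\nu(\mu+\nu)}$ is a non-zero polynomial, and
$$
\deg W\ge-J\nu(\mu+\nu).
$$

\emph{Step 4: an upper bound for $\deg W$.} Give $Z_{s,i}$ the value $\pd^iS_s$ instead. The entries in the column of $F_H$ become
$$
\sum_s\sum_{s\le i\le e}\binom ei\,\pd^{e-i}H_s\cdot\pd^{i-s}(\rho_s-\pd^sS_s).
$$
By \eqref{eq:small}, they have degree at most $\Delta-M$. All other entries have degree at most $\Delta$, so
$$
\deg W\le(\mu+\nu)\Delta-\nu M .
$$

Combining Steps 3 and 4 with Lemma \ref{lem:aux}(i) and \eqref{eq:param}, we find
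$$
M\le3\Delta+15JK^3\le\frac M2+24K^2+15JK^3\le\frac M2+19JK^3<M .
$$
This contradiction shows that $D^2\alpha_1=0$. The same argument applies to every $\alpha_j$.
\end{proof}

\end{document}
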